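\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathcal M}
\newcommand{\Hi}{\mathcal H}
\newcommand{\om}{\varpi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\rot}{\mathrm{rot}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Ellipsoids of arbitrary flattening]{Relative periodic solutions around an ellipsoid of arbitrary flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Qiao and Yu proved that a satellite of a homogeneous ellipsoid of revolution has infinitely many relative periodic orbits on a compact energy surface, provided the ellipsoid is close enough to a ball. We prove this for every oblate ellipsoid and every compact regular energy surface. The proof covers all fields whose even zonal harmonics alternate in sign, including the $J_2$ problem for every $J_2>0$. We also treat all prolate ellipsoids with axis ratio at most $5/4$. For longer ellipsoids the conclusion holds, at each nonzero angular momentum, for all but finitely many energies.
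\end{abstract}

\maketitle

\section{Introduction}

We study a massless satellite attracted by a body that is invariant under rotations about the $z$-axis and under $z\mapsto-z$. Let $V(r,z)$ be the force function in cylindrical coordinates, and write $(r,z)=(\rho\cos\varphi,\rho\sin\varphi)$. Units are chosen so that $V\sim1/\rho$ at infinity. For angular momentum $\om\ne0$ about the axis, the reduced Hamiltonian is
\[
H=\frac12(p_r^2+p_z^2)+\frac{\om^2}{2r^2}-V(r,z).
\]
Its periodic orbits are the \emph{relative periodic solutions}. By a \emph{compact regular energy surface} $\M$ we mean a compact component of $H^{-1}(h)$, taken over the exterior of the body, that contains no equilibrium. Its projection $\Hi$ to the $(r,z)$-plane is the Hill region.

In \textbf{the ellipsoid problem} the body is a homogeneous ellipsoid with equatorial semi-axis $a$ and polar semi-axis $b$. Then \cite[Chapter 3]{Ch}
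\begin{equation}\label{eq:V}
V=\frac34\int_0^\infty\Big(1-\frac{r^2}{a^2+t}-\frac{z^2}{b^2+t}\Big)_+\frac{dt}{(a^2+t)\sqrt{b^2+t}} .
\end{equation}
We put $c=|a^2-b^2|^{1/2}$.

Periodic and quasi-periodic motions around a slightly oblate planet are a classical subject \cite{Mac,Bar,Ky}. Hu, Qiao and Yu \cite[Theorem 1.1]{HQY} obtained infinitely many relative periodic solutions on a given compact energy surface when $b/a$ is sufficiently close to $1$. Their proof differentiates at the Kepler problem with $(h,\om)$ fixed, so it gives no range of $b/a$ that is explicit or uniform in $(h,\om)$. Our main theorem is not perturbative.

\begin{thm}\label{thm:main}
Let $\M$ be a compact regular energy surface of the ellipsoid problem.
\begin{enumerate}
\item[(a)] If $0<b\le\frac54a$, and in particular if the ellipsoid is oblate, then $\M$ contains infinitely many periodic orbits, whatever $h$ and $\om\neq0$ are.
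\item[(b)] If $b>\frac54a$, the same is true for every $h$ when $\om^2\ge\frac83c$. For each other $\om\ne0$ it is true for all but finitely many $h$.
\end{enumerate}
\end{thm}

As in \cite{HQY}, we use the planar orbit $\xi=\M\cap\{z=p_z=0\}$. Let $A$ be its action, $\Rot$ its Seifert rotation number, and $\Vol$ the contact volume of $\M$. By work of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL1,CHHL2}, there are infinitely many periodic orbits unless $\Rot\cdot\Vol=A^2$. In the oblate case we exclude this equality using only the signs of the multipole coefficients. Consider, for $\rho>R\ge0$, a convergent series in Legendre polynomials
\begin{equation}\label{eq:zonal}
V=\frac1\rho+\sum_{j\ge1}\frac{M_j}{\rho^{2j+1}}\frac{P_{2j}(\sin\varphi)}{P_{2j}(0)},\qquad M_j\ge0,\ \text{not all zero}.
\end{equation}
In the usual notation the sign condition reads $J_2\ge0$, $J_4\le0$, $J_6\ge0$, and so on.

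\begin{thm}\label{thm:zonal}
Let $V$ be given by \eqref{eq:zonal}, and let $\M$ be a compact regular energy surface over $\{\rho>R\}$ that meets $\{z=0\}$. Then $\M$ contains infinitely many periodic orbits. If $\Hi$ is a disk, then $\Rot\cdot\Vol>A^2$.
\end{thm}

The class \eqref{eq:zonal} is convex. It contains the $J_2$ problem with any $J_2>0$, all homogeneous oblate ellipsoids, and all axisymmetric disks and rings in the equatorial plane. It therefore also contains planets built by superposing such ellipsoids, with or without rings.

For prolate ellipsoids we prove the opposite inequality.

\begin{thm}\label{thm:prolate}
In the ellipsoid problem with $b>a$, if $\Hi\subset\{r\ge\frac43c\}$, then $\Rot\cdot\Vol<A^2$.
\end{thm}

\begin{remark}
The closest non-perturbative results compare $\Rot\cdot\Vol$ with $A^2$ for the isosceles three-body problem \cite{HLOQS}, the anisotropic Kepler problem \cite{HOQ,HOQY}, and the hip-hop and pyramidal problems \cite{HOQY}. Like those papers, we estimate the volume and the rotation number separately. Their potentials are homogeneous of degree $-1$, so $\xi$ is a Kepler ellipse and its variational equation is an explicit Ince equation. Neither property holds here.
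\end{remark}

\begin{remark}
The restriction to the exterior is needed. Inside the ellipsoid, $V=\mathrm{const}-\frac12(\Omega_1^2r^2+\Omega_2^2z^2)$. An energy surface lying over the interior has exactly two periodic orbits if $\Omega_1/\Omega_2$ is irrational.
\end{remark}

\begin{remark}
We expect that there are no exceptional energies in Theorem \ref{thm:main}(b), but we have not proved this.
\end{remark}

Section \ref{sec:kepler} compares $\xi$ with a Kepler ellipse. Section \ref{sec:zonal} contains the proof of Theorem \ref{thm:zonal}, and Section \ref{sec:ell} those of Theorems \ref{thm:prolate} and \ref{thm:main}. The facts we use about Hill's equation are listed in the Appendix.

\section{The planar orbit and the Kepler problem}\label{sec:kepler}

In this section $V$ is harmonic and $\M$ meets $\{z=0\}$. We take $\om>0$ and put $k=\om^{-2}$. Since $H$ is mechanical, its flow on $\M$ is a reparametrized Reeb flow of a contact form $\lambda$ with $d\lambda=dp_r\wedge dr+dp_z\wedge dz$ \cite[Chapter 4]{HZ}.

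\begin{thm}[{\cite[Theorem 1.1]{CHHL2}, \cite[Theorems 1.2, 1.5 and Corollary 1.3]{CHHL1}}]\label{thm:CHHL}
A contact form on a closed connected three-manifold, whose contact structure has torsion first Chern class, has two or infinitely many simple Reeb orbits. If it has two, then the manifold is $\mathbb S^3$ or a lens space, and each of the two orbits is irrationally elliptic and satisfies $\Rot\cdot\Vol=A^2$.
\end{thm}

The Chern class vanishes because $\M$ is a hypersurface in $\mathbb R^4$. The projection $\M\to\Hi$ has the continuous section $p_z=0$, $p_r\ge0$. So if $\Hi$ is not a disk, then $\pi_1(\M)$ is infinite and there are infinitely many periodic orbits. From now on $\Hi$ is a disk. Being symmetric, it meets $\{z=0\}$ in one interval, and $\xi$ is a single orbit. By Stokes' formula,
\begin{equation}\label{eq:vol}
\Vol=2\pi\om^2\iint_{\Hi}\big(2k(h+V)-r^{-2}\big)\,dr\,dz .
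\end{equation}

Put
\[
U(u)=V(1/u,0),\qquad D(u)=2k(h+U(u))-u^2,\qquad q=kU''.
\]
Along $\xi$, the variable $u=1/r$ oscillates between consecutive simple zeros $u_1<u_2$ of $D$. We write
\[
u_m=\frac{u_1+u_2}2,\quad \ep=\frac{u_2-u_1}2,\quad x=\frac{u-u_m}{\ep},\quad u_*=\sqrt{u_1u_2},\quad \Delta=u_*(u_m-u_*).
\]
A subscript $*$ on a function denotes its value at $u_*$. Factor $D=S\Pi$, where $\Pi=(u-u_1)(u_2-u)$ and $S>0$ on $[u_1,u_2]$. The Hermite--Genocchi formula for divided differences gives
\begin{equation}\label{eq:S}
S=1-s,\qquad s(u)=\mathbb E\,q(t_1u_1+t_2u_2+t_3u),
\end{equation}
where $(t_1,t_2,t_3)$ is uniformly distributed on the simplex $t_i\ge0$, $\sum t_i=1$.

The polynomial $\Pi$ is the function $D$ of the Kepler problem with the same $\om,u_1,u_2$. We introduce probability measures on $[u_1,u_2]$ by
\[
d\mu_0\propto\Pi^{-1/2}du,\quad d\mu_1\propto\Pi^{1/2}u^{-2}du,\quad d\mu_2\propto\Phi\,du,\quad d\nu_p\propto\Pi^{3/2}u^{-p}du,
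\]
where
\[
\Phi(u)=u^{-3}\int_{\mathbb R}(\Pi-u^2t^2)_+\frac{dt}{1+t^2},
\]
and we write $\mu(f)=\int f\,d\mu$. The Kepler action is $A_K=2\om\int\Pi^{1/2}u^{-2}du$, and the Kepler volume is $A_K^2$ \cite[Lemma 2.1]{HQY}. Thus
\begin{equation}\label{eq:A}
A=A_K\,\mu_1(S^{1/2}),\qquad 2\pi\om^2\int\Phi\,du=A_K^2 .
\end{equation}

\begin{lemma}\label{lem:hill}
In the time $\theta$ defined by $\dot\theta=\om u^2$, the orbit $\xi$ satisfies $u'^2=D(u)$ and has period $2\pi N$, where $N=\mu_0(S^{-1/2})$. Moreover $\Rot$ is the rotation number of
\begin{equation}\label{eq:hill}
y''+\big(1+q(u(\theta))\big)y=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first statement is the energy integral. The disk $\{z=0,\ p_z\ge0\}$ is a Seifert surface for $\xi$. So $\Rot$ is the rotation number of the vertical variational equation $\ddot\zeta=V_{zz}\zeta$; compare \cite[Section 3.2]{HQY}. On $z=0$, harmonicity gives $V_{zz}=-u^4U''-u^3U'$, while $\ddot r/r=\om^2u^4-u^3U'$. Hence $y=u\zeta$ satisfies $y''=kr^4(V_{zz}-\ddot r/r)y=-(1+q)y$.
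\end{proof}

\begin{lemma}\label{lem:mom}
We have $\mu_0(u)=u_m$, $\mu_0(u^{-1})=1/u_*$, $\mu_0(u^{-2})=u_m/u_*^3$ and $\nu_{7/2}(u^2)=u_*^2$. The measures $\mu_1$ and $\nu_3$ have mean $u_*$, and variances $\Delta/2$ and $\Delta/3$ respectively.
\end{lemma}

\begin{proof}
The first identity holds by symmetry. The substitution $u\mapsto u_*^2/u$ gives
\[
\int\Pi^\beta u^\gamma du=u_*^{2\beta+2\gamma+2}\int\Pi^\beta u^{-2\beta-\gamma-2}du,
\]
which yields the other three and the means. The variances follow from $\int(\Pi^{3/2}u^{-1})'du=\int(\Pi^{5/2}u^{-2})'du=0$.
\end{proof}

Let $L=\frac12\log(u_2/u_1)$ and $\hat f(x)=f(u_*e^{Lx})$. By convexity $u_*e^{Lx}\le u$, so $\hat f\le f$ when $f$ is increasing.

\begin{lemma}\label{lem:order}
If $f$ is increasing, then
\[
\mu_2(f)\le\nu_{7/2}(f)\le\nu_3(f)\le\nu_0(f)\quad\text{and}\quad\nu_{7/2}(f)\le\nu_0(\hat f).
\]
If $f$ is convex, then $\nu_3(f)\le\mu_1(f)$.
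\end{lemma}

\begin{proof}
For increasing $f$ it suffices to show that each ratio of densities is decreasing. Among the $\nu_p$ this is clear. With $T=\sqrt\Pi/u$, integration by parts gives
\[
\Phi=4\Pi^{3/2}u^{-4}\kappa(T),\qquad \kappa(T)=T^{-1}\int_0^1\sigma\arctan(T\sigma)\,d\sigma .
\]
The function $\kappa$ decreases. On the other hand $\sqrt{1+T^2}\,\kappa(T)$ increases, because
\[
\frac{\sqrt{1+T^2}}{T}\,\vartheta=\sigma\sqrt{\frac{1+T^2}{1+T^2\sigma^2}}\;\frac{\vartheta}{\sin\vartheta}\qquad\text{for }\vartheta=\arctan(T\sigma).
\]
Also $u(1+T^2)=2u_m-u_*^2/u$ increases with $u$. Hence $u^{-1/2}\kappa(T)$ decreases with $u$, both where $T$ increases and where $T$ decreases. This compares $\mu_2$ with $\nu_{7/2}$.

Under $\nu_{7/2}$, the variable $X=L^{-1}\log(u/u_*)$ has density proportional to
\[
\Big(\sinh\frac{L(1+X)}2\,\sinh\frac{L(1-X)}2\Big)^{3/2}e^{-LX}.
\]
Since $0\le\coth t-1/t\le1$, its ratio to $(1-X^2)^{3/2}$ has logarithmic derivative at most $\frac34L-L<0$. This gives $\nu_{7/2}(f)\le\nu_0(\hat f)$.

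Finally, $d\nu_3/d\mu_1\propto\Pi/u$ is concave and vanishes at $u_1,u_2$. So $\nu_3-\mu_1$ is positive on an interval and negative outside it. It annihilates affine functions by Lemma \ref{lem:mom}. Subtracting from $f$ its chord over that interval proves the last claim.
\end{proof}

\section{The Kepler problem with alternating zonal harmonics}\label{sec:zonal}

Let $V$ be given by \eqref{eq:zonal}. Then $q=k\sum_{j\ge1}2j(2j+1)M_ju^{2j-1}$ is positive and all its derivatives are nonnegative. By \eqref{eq:S}, $s$ is increasing and convex, and $0<s<1$. We shall prove
\begin{equation}\label{eq:chain}
\frac{A^4}{\Vol^2}<\frac{1+\mu_2(q)}{1-\mu_2(s)}\le\Rot^2 .
\end{equation}

\subsection{The contact volume and the action}

\begin{lemma}\label{lem:vol}
The first inequality in \eqref{eq:chain} holds.
\end{lemma}

\begin{proof}
For even $n\ge2$, the function $p(\varphi)=P_n(\sin\varphi)/P_n(0)$ satisfies
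\[
(p'\cos\varphi)'=-n(n+1)p\cos\varphi,\qquad p(0)=1,\quad p'(0)=0 .
\]
So $(p'^2+n(n+1)p^2)\cos^2\varphi$ decreases on $[0,\pi/2)$, and $|p\cos\varphi|\le1$. Therefore $|p'|\le n(n+1)\varphi/\cos\varphi$ there, and $p\ge1-\frac12n(n+1)\tan^2\varphi$. Summing over the harmonics, with $u=1/\rho$ and $Q=1+q$, we get
\[
2k(h+V)-r^{-2}\ge D(u)-u^2Q(u)\tan^2\varphi .
\]
The set where $u_1\le u\le u_2$ and the right side is nonnegative is connected, so it lies in $\Hi$. In \eqref{eq:vol} use $dr\,dz=u^{-3}du\,d\varphi$ and substitute $\tan\varphi=t\sqrt{S/Q}$. Since $S/Q<1$, \eqref{eq:A} gives
\[
\Vol>A_K^2\,\mu_2(S^{3/2}Q^{-1/2})\ge A_K^2\,\mu_2(S)^{3/2}\mu_2(Q)^{-1/2},
\]
where the last step is H\"older's inequality. By Lemma \ref{lem:order}, $\mu_2(s)\le\nu_3(s)\le\mu_1(s)$. Hence $A^2\le A_K^2\mu_1(S)\le A_K^2\mu_2(S)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $s_0=\mu_0(s)$. Then
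\[
\nu_0(q)\le s_0,\qquad \mu_2(s)\le s_0,\qquad \mu_2(q)-q_*\le3\big(s_0-\mu_2(s)\big).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:lin}
\nu_0(q)\le\mu_0(s),\qquad 0\le\nu_0(q)-q(u_m)\le3\big(\mu_0(s)-\nu_0(s)\big).
\end{equation}
These inequalities are linear in $q$, which is a power series in $x$ with nonnegative coefficients. Odd powers give odd $s$ and contribute nothing. For $q=x^{2i}$,
\[
s=\frac{1+x^2+\dots+x^{2i}}{(i+1)(2i+1)},\quad \mu_0(x^{2i})=\beta_i:=4^{-i}\binom{2i}i,\quad \nu_0(x^{2i})=\frac{2\beta_i}{(i+1)(i+2)} .
\]
As $\sum_{l\le i}\beta_l=(2i+1)\beta_i$, we get $\mu_0(s)=\beta_i/(i+1)\ge\nu_0(q)$. For $1\le l\le i$ we have $\mu_0(x^{2l})-\nu_0(x^{2l})\ge\frac23\beta_i$. So for $i\ge1$,
\[
3\big(\mu_0(s)-\nu_0(s)\big)\ge\frac{2i\beta_i}{(i+1)(2i+1)}\ge\nu_0(x^{2i}).
\]
For $i=0$ there is equality throughout \eqref{eq:lin}, which is thus proved.

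By Lemma \ref{lem:order}, it remains to show that $\nu_3(q)-q_*\le\nu_0(q)-q(u_m)$. The two sides equal $\int K_3q''$ and $\int K_0q''$. Here $K_p(v)$ is $\nu_p((v-u)_+)$ for $v$ below the mean of $\nu_p$, and $\nu_p((u-v)_+)$ for $v$ above it. By Lemma \ref{lem:order}, $K_3-K_0$ is nonnegative on $[u_1,u_*]$ and nonpositive on $[u_m,u_2]$, and it decreases in between. So it changes sign once, at some $v_0$. Since $q''$ is nonnegative and nondecreasing, and $\Delta\le\ep^2/2$,
\[
\int(K_3-K_0)q''\le q''(v_0)\int(K_3-K_0)=\frac{q''(v_0)}2\Big(\frac\Delta3-\frac{\ep^2}6\Big)\le0 .\qedhere
\]
\end{proof}

\subsection{The Seifert rotation number}

We need two lower bounds for Hill's equation. The first comes from a classical Liouville transformation. The second uses trigonometric test functions; for Fourier and Morse index estimates in the case of the Ince equation, see \cite{HLOQS}.

\begin{lemma}\label{lem:rot}
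Let $g(x)=\sum_i g_ie^{\lambda_ix}\not\equiv0$ converge on $[-1,1]$, with $g_i\ge0$ and $\lambda_i>0$. Suppose that $\bar g:=\nu_0(g)\le s_0<1$, and let $F(\tau)=(1+g(\cos\tau))/(1-s_0)$, with period $2\pi$. Then
\[
\textup{(a)}\ \ \rot(F)^2\ge\frac{1+g(0)}{1-s_0},\qquad\textup{(b)}\ \ \rot(F)^2\ge\min\Big\{4,\frac{1+\bar g}{1-s_0}\Big\}.
\]
\end{lemma}

\begin{proof}
(a) Let $\omega^2=(1+g(0))/(1-s_0)$. As a function of $x=\cos\tau$, $F-\frac14$ is a positive combination of exponentials, hence log-convex. So for some real $t$,
\[
F-\tfrac14\ge(\omega^2-\tfrac14)e^{2tx}\ge(\omega^2-\tfrac14)\ell^{-2},\qquad \ell=\cosh t-\sinh t\cos\tau .
\]
The function $w=\sqrt\ell$ satisfies $w''+w/4=1/(4w^3)$. Consequently $y=w\sin(\omega\int d\tau/\ell)$ solves $y''+(\frac14+(\omega^2-\frac14)\ell^{-2})y=0$. Since $\int_0^{2\pi}d\tau/\ell=2\pi$, this equation has rotation number $\omega$. Now apply (A1) of the Appendix.

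(b) Let now $\omega^2=(1+\bar g)/(1-s_0)$. Multiplying $g$ and $s_0$ by a common factor in $(0,1]$ lowers $F$, and moves $\omega$ continuously down towards $1$. So it is enough to prove $\rot(F)\ge\omega$ when $1<\omega<2$ and $\omega\ne3/2$.

Let $d=\lceil2\omega\rceil\in\{3,4\}$, and let $\langle\cdot\rangle$ denote the mean over a period. By (A2) and the min-max principle, it suffices to show that $\langle F|y|^2-|y'|^2\rangle\ge0$ for all $y=\sum_{j=0}^{d-1}y_je^{i(\omega-j)\tau}$. We have
\[
\langle F|y|^2-|y'|^2\rangle=\sum_jj(2\omega-j)|y_j|^2+\frac{\langle(g-\bar g)|y|^2\rangle}{1-s_0}.
\]
All the numbers $j(2\omega-j)$ are nonnegative, and for $0<j<d-1$,
\[
j(2\omega-j)\ge2\omega-1\ge\omega^2-1\ge\frac{2\bar g}{1-s_0}.
\]
We are reduced to proving
\begin{equation}\label{eq:form}
\langle g|y|^2\rangle+\bar g\Big(\sum_{0<j<d-1}|y_j|^2-|y_0|^2-|y_{d-1}|^2\Big)\ge0 .
\end{equation}
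This is linear in $g$, so we may take $g=e^{\lambda x}$. Then $\langle g|y|^2\rangle$ has the matrix $(I_{|i-j|}(\lambda))$ of modified Bessel functions, and $\bar g=8I_2/\lambda^2$. Put $\zeta=2/\lambda$ and $t=I_3/I_2\in(0,1)$. The recurrence relations give
\[
\frac{I_1}{I_2}=2\zeta+t,\qquad\frac{I_0-\bar g}{I_2}=1+\zeta t,\qquad\frac{I_0+\bar g}{I_2}=1+\zeta t+4\zeta^2 .
\]
The bounds $\lambda/(3+\sqrt{\lambda^2+9})\le t\le\lambda/(\frac52+\sqrt{\lambda^2+25/4})$ of Amos \cite{Am} are equivalent to
\begin{equation}\label{eq:amos}
\tfrac52\zeta t\le1-t^2\le3\zeta t .
\end{equation}
Divide the form \eqref{eq:form} by $I_2$ and split it under the symmetry $j\mapsto d-1-j$.

For $d=3$ the odd block is $\zeta t>0$. The even block has positive diagonal, and its determinant is
\[
(2+\zeta t)(1+\zeta t+4\zeta^2)-2(2\zeta+t)^2=2(1-t^2)-5\zeta t+\zeta^2t(t+4\zeta)>0 .
\]
For $d=4$ the two blocks have first entries $1+\zeta t\pm t>0$, and determinants
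\begin{multline*}
(1+\zeta t\pm t)\big(1+\zeta t+4\zeta^2\pm(2\zeta+t)\big)-(2\zeta+t\pm1)^2\\
=\zeta^2t(t+4\zeta)\pm2\zeta\big(3\zeta t-(1-t^2)\big)\ge\zeta^2t(t+4\zeta-1)>0 .
\end{multline*}
Here we used \eqref{eq:amos} and its consequence $1-t\le3\zeta$. This proves \eqref{eq:form}.
\end{proof}

\subsection{Infinitely many periodic orbits}

\begin{proof}[Proof of Theorem \ref{thm:zonal}]
Write $u(\theta)=u_m-\ep\cos\psi(\theta)$ with $\psi(0)=0$, so that $\psi'=\sqrt S$. Since $S$ is decreasing, $\psi$ is concave on $[0,\pi N]$, and therefore $\psi\ge\theta/N$ there. By symmetry, $u(\theta)\ge u_m-\ep\cos(\theta/N)$ for all $\theta$. Jensen's inequality gives $N^2\ge1/(1-s_0)$. So in the time $\tau=\pi+\theta/N$, the coefficient of \eqref{eq:hill} is at least
\[
F(\tau)=\frac{1+\hat q(\cos\tau)}{1-s_0},
\]
and $\Rot\ge\rot(F)$. The function $g=\hat q$ has the form required in Lemma \ref{lem:rot}. Lemmas \ref{lem:order} and \ref{lem:lin} give $\mu_2(q)\le\bar g\le\nu_0(q)\le s_0$.

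If $\Rot<2$, then Lemmas \ref{lem:rot}(b) and \ref{lem:lin} yield
\[
\Rot^2\ge\frac{1+\bar g}{1-s_0}\ge\frac{1+\mu_2(q)}{1-\mu_2(s)} .
\]
If $\Rot\ge2$, then Lemmas \ref{lem:rot}(a) and \ref{lem:lin} yield
\[
\Rot^2\big(1-\mu_2(s)\big)\ge1+q_*+4\big(s_0-\mu_2(s)\big)\ge1+\mu_2(q).
\]
With Lemma \ref{lem:vol}, this proves \eqref{eq:chain}. Theorem \ref{thm:CHHL} completes the proof.
\end{proof}

\section{The ellipsoid problem}\label{sec:ell}

The function \eqref{eq:V} is strictly decreasing in $|z|$. So with each of its points, $\Hi$ contains the vertical segment joining that point to $\{z=0\}$. Hence $\Hi$ is a disk that meets $\{z=0\}$ and lies in $\{r>a\}$. The substitution $a^2+t=r^2/\sigma^2$ gives
\begin{equation}\label{eq:U}
U(u)=\frac32\int_0^1\frac{(1-\sigma^2)\,u\,d\sigma}{\sqrt{1+(b^2-a^2)u^2\sigma^2}} .
\end{equation}

\subsection{The prolate case}
Let $b>a$, and rescale so that $c=1$. Outside the body, \eqref{eq:V} agrees with the same expression for $a=0$, $b=1$. This is the force function of the focal segment with density $\frac34(1-z^2)$, and we use it to extend $V$ to $r>0$. Put
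\[
w=u^2,\qquad G=-U'',\qquad m=1-uG/U',\qquad \chi(y)=y(1+y^2)^{-3/2}.
\]
Then $q=-kG$, and
\begin{equation}\label{eq:G}
U'=3\int_0^1\frac{\sigma^2\,d\sigma}{\sqrt{1+w\sigma^2}},\qquad G=3\int_0^1\sigma^3\chi(u\sigma)\,d\sigma .
\end{equation}
In particular $D$ is strictly concave, $S>1$ and $N<1$.

\begin{lemma}\label{lem:volp}
$\Vol\le A_K^2\,\mu_2(S^{3/2}m^{-1/2})$.
\end{lemma}

\begin{proof}
Define $\Lambda>0$ by $r^2/\Lambda+z^2/(\Lambda+1)=1$. By \eqref{eq:V}, $V$ is a convex function of $(r^2,z^2)$ with gradient $-(\alpha(\Lambda),\beta(\Lambda))$, where
\[
\alpha(\Lambda)=\frac34\int_\Lambda^\infty\frac{dt}{t^2(t+1)^{1/2}},\qquad\beta(\Lambda)=\frac34\int_\Lambda^\infty\frac{dt}{t(t+1)^{3/2}} .
\]
We use the equipotential surfaces as coordinates. Define $\varrho=1/u\ge r$ by $V(\varrho,0)=V(r,z)$, and define $\phi$ by $r=\varrho\cos\phi$, with the sign of $z$. Note that $\beta(\varrho^2)/\alpha(\varrho^2)$ is the value of $rV_{zz}/V_r$ at $(\varrho,0)$, which is $m(u)$.

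The tangent plane inequality at $(\varrho^2,0)$ gives $z^2\ge\varrho^2\sin^2\phi/m$. For $t\ge\Lambda$ we have $r^2/t+z^2/(t+1)\ge\Lambda/t$. Thus $V(r,z)\le V(\sqrt\Lambda,0)$, which means $\Lambda\le\varrho^2$. At fixed $r$, therefore,
\[
\Big|\frac{\partial z}{\partial\varrho}\Big|=\frac{\alpha(\varrho^2)\varrho}{\beta(\Lambda)|z|}\le\frac{m^{-1/2}}{|\sin\phi|},\qquad\text{so}\qquad dr\,dz\le m^{-1/2}u^{-3}du\,d\phi .
\]
The integrand of \eqref{eq:vol} equals $D(u)-u^2\tan^2\phi$. Substitute $\tan\phi=t\sqrt S$, and use $S\ge1$ and \eqref{eq:A}.
\end{proof}

In the rest of this subsection we assume $u_2\le3/4$, which is the hypothesis of Theorem \ref{thm:prolate}.

\begin{lemma}\label{lem:num}
The following hold on $(0,3/4]$, and those concerning $S$ hold on $[u_1,u_2]$.
\begin{enumerate}
\item[(a)] $0<G\le0.276$, $0\le G'\le0.6$, $-1\le G''\le0$ and $u/G\le2.73$.
\item[(b)] $kG\le\frac14$, $1\le S\le\frac54$, $0\le S'\le0.174$ and $-0.145\le S''\le0$.
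\item[(c)] $1/m$ and $S^3$ are increasing concave functions of $w$, and $1/m-1\ge0.55w$.
\item[(d)] $(u/G)''\le5.46$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $[0,3/4]$ the function $\chi''=-3y(3-2y^2)(1+y^2)^{-7/2}$ is nonpositive. Its minimum, attained where $8y^4-24y^2+3=0$, is $-1.93\ldots$. Hence $-1\le G''\le0$. From \eqref{eq:G} we get
\[
G'(0)=\tfrac35,\qquad uG=3U'-3(1+w)^{-1/2},\qquad uG'=3\chi(u)-4G .
\]
At $u=3/4$ we have $U'=\frac{10}3-\frac{32}9\log2=0.8688\ldots$, so $G=0.2752\ldots$ and $G'>0$ there. The remaining claims follow by concavity.

(b) Since $D(u_1)=D(u_2)$,
\begin{equation}\label{eq:k}
k=u_m\,\frac{u_2-u_1}{U(u_2)-U(u_1)}\le\frac{0.75}{0.868}<0.87 .
\end{equation}
Now use (a) and \eqref{eq:S}, with $\mathbb Et_3=1/3$ and $\mathbb Et_3^2=1/6$.

(c) By (b), $u(S^3)''\le6uSS'^2\le(S^3)'$, which is concavity in $w$. Next, $1/m-1$ is the mean of $y^2$ over $[0,u]$ with weight $y^2(1+y^2)^{-3/2}$, so it is increasing. Write it as $w\Psi(w)$. Differentiation gives
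\[
-\Psi'(w)=\frac34\,\frac{\int_0^1\!\int_0^1(\sigma_1^2-\sigma_2^2)^2\prod_{i=1}^2\sigma_i^2(1+w\sigma_i^2)^{-5/2}\,d\sigma_1d\sigma_2}{\big(\int_0^1\sigma^2(1+w\sigma^2)^{-3/2}d\sigma\big)^2}.
\]
Thus $\Psi\ge\Psi(9/16)=0.554\ldots$. Since $w(1+w\sigma^2)^{-5/2}$ increases for $w\le2/3$, we also get $w(w\Psi)''=(w^2\Psi')'\le0$.

(d) Let $\Gamma(w)=G/u=3\int_0^1\sigma^4(1+w\sigma^2)^{-3/2}d\sigma$. Let $\eta$ be the mean of $\sigma^2/(1+w\sigma^2)$ weighted by this integrand. Then $\Gamma_w=-\frac32\eta\Gamma$ and $\Gamma_{ww}\ge\frac{15}4\eta^2\Gamma$, so $(u/G)''\le3(\eta+w\eta^2)/\Gamma$. The mean of $\sigma^2$ for the measure $5\sigma^4d\sigma$ is $5/7$. The inequalities of Chebyshev and Jensen therefore give $\eta\le\frac57(1+\frac57w)^{-1}$ and $\Gamma\ge\frac35(1+\frac57w)^{-3/2}$. Hence
\[
(u/G)''\le\frac{25}7\,\frac{1+10w/7}{\sqrt{1+5w/7}}<5.46\qquad\text{for }w\le\frac9{16}.\qedhere
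\]
\end{proof}

\begin{lemma}\label{lem:p1}
$(N\,\Vol/A^2)^2\le m_*^{-1}e^{0.22\Delta}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:mom} and \ref{lem:order} and Jensen's inequality, the $\mu_2$-mean of an increasing concave function of $w$ is at most its value at $u_*$. So Lemmas \ref{lem:volp} and \ref{lem:num}(c) give
\[
\Vol^2\le A_K^4\,\mu_2(S^3)\,\mu_2(1/m)\le A_K^4S_*^3/m_* .
\]
Let $f=(S_*/S)^{1/2}$. Then $N=S_*^{-1/2}\mu_0(f)$ and $A\ge A_KS_*^{1/2}/\mu_1(f)$. Hence
\[
(N\,\Vol/A^2)^2\le m_*^{-1}\mu_0(f)^2\mu_1(f)^4 .
\]
By Lemma \ref{lem:num}(b), $f$ is decreasing and $f''\le0.11$. Taylor's formula at $u_*$ gives $\mu_1(f)\le1+0.0275\Delta$.

Put $v=u_*-u_*^2/u$. Either $0\le v\le u-u_*$ or $v\le u-u_*\le0$. In both cases Taylor's formula and $f'\le0$ give $f(u)\le1+f'(u_*)v+0.055v^2$. By Lemma \ref{lem:mom}, $\mu_0(v)=0$ and $\mu_0(v^2)=\Delta$. So $\mu_0(f)\le1+0.055\Delta$, and the lemma follows.
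\end{proof}

\begin{lemma}\label{lem:p2}
$(\Rot/N)^2\le m_*e^{-0.275\Delta}$.
\end{lemma}

\begin{proof}
By (A1) and Lemma \ref{lem:num}(b), $\sqrt{3/5}\le\Rot\le N<1$. By (A2), zero is the second eigenvalue of $-\partial_\theta^2-1+kG$ on functions $y=\sum_jy_je^{i(\Rot+j)\theta/N}$. In the span of the first two eigenfunctions choose $y\ne0$ with $y_{-1}=0$. For $j\ne0,-1$ we have $|\Rot+j|>N$. So, writing $\langle\cdot\rangle$ for the mean in $\theta$,
\[
k\langle G|y|^2\rangle\le\big(1-(\Rot/N)^2\big)|y_0|^2 .
\]
Since $|y_0|^2\le\langle G|y|^2\rangle\langle1/G\rangle$, we obtain
\begin{equation}\label{eq:dual}
1-(\Rot/N)^2\ge k/\langle1/G\rangle .
\end{equation}

Put $\delta=u_m/u_*-1$, so that $\Delta=u_*^2\delta$. Expand $u/G$ at $u_*$ using Lemma \ref{lem:num}(d), divide by $u$, and apply Lemma \ref{lem:mom}. The result is
\[
\mu_0(1/G)\le1/G_*+2.73u_*\delta .
\]
The difference $\langle1/G\rangle-\mu_0(1/G)$ is the $\mu_0$-covariance of $S^{-1/2}/N$ and $1/G$. We have $|(S^{-1/2})'|/N\le0.1$ and $|(1/G)'|\le1/(uG)\le2.73u^{-2}$. So this covariance is at most $0.273$ times that of $u$ and $-1/u$, which is $\delta$. Thus
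\[
\langle1/G\rangle\le G_*^{-1}\big(1+G_*(2.73u_*+0.273)\delta\big).
\]
As $U'$ is concave and $U'\le1$, formula \eqref{eq:k} gives
\[
k\ge\frac{u_m}{U'(u_m)}\ge\frac{u_*(1+\delta)}{U'_*\,(1-u_*G_*\delta)} .
\]
Let $\gamma=G_*(1.73u_*+0.273)$. Then \eqref{eq:dual} implies
\[
1-(\Rot/N)^2\ge(1-m_*)\frac{1+\delta}{1+\gamma\delta}=(1-m_*)\Big(1+\frac{1-\gamma}{1+\gamma\delta}\,\delta\Big).
\]
Here $\gamma<0.44$. From $u_m-u_*=(u_2-u_*)^2/(2u_2)$ we get $u_*\delta\le3/8$ and $\Delta\le2u_2^2/27\le1/24$. Since $G_*\le0.6u_*$, it follows that $\gamma\delta<0.11$. So $(1-\gamma)/(1+\gamma\delta)>1/2$, and Lemma \ref{lem:num}(c) gives
\[
(\Rot/N)^2\le m_*-\tfrac12(1-m_*)\delta\le m_*(1-0.275\Delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prolate}]
By Lemmas \ref{lem:p1} and \ref{lem:p2}, $(\Rot\cdot\Vol/A^2)^2\le e^{-0.055\Delta}<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
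(a) If $b=a$, the motion is Keplerian and all orbits in $\M$ are periodic. If $b<a$, the zonal expansion of $V$ converges for $\rho>a$, a region that contains $\Hi$. Its coefficients $M_j$ are the Taylor coefficients of \eqref{eq:U}, which are positive, so Theorem \ref{thm:zonal} applies. If $a<b\le\frac54a$, then $r>a\ge\frac43c$ on $\Hi$, and Theorems \ref{thm:prolate} and \ref{thm:CHHL} apply.

(b) Take $c=1$, extend $V$ as above, and fix $\om$. Since $D$ is strictly concave, $H$ has a single critical point, a nondegenerate minimum with value $h_0<0$. The compact regular energy surfaces of the extended problem are the levels with $h_0<h<0$. From $U(u)\le u$ and $h<0$ we get $u_2<2k$. So Theorems \ref{thm:prolate} and \ref{thm:CHHL} apply when $\om^2\ge8/3$.

For general $\om$, let $\operatorname{tr}(h)$ be the trace of the monodromy matrix of \eqref{eq:hill}. By Theorem \ref{thm:CHHL}, an energy with finitely many periodic orbits is a zero of
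\[
\Xi(h)=\operatorname{tr}(h)-2\cos(2\pi A^2/\Vol).
\]
This function is real-analytic on $(h_0,0)$. By the analytic Morse lemma, $u_1$, $u_2$ and $A^2/\Vol$ are analytic in $\sqrt{h-h_0}$ at $h_0$. In the variable $\psi$ given by $u=u_m-\ep\cos\psi$, the coefficients of \eqref{eq:hill} are analytic in $(u_1,u_2)$. So $\Xi$ is analytic in $\sqrt{h-h_0}$ at $h_0$ as well. To see that $\Xi$ has finitely many zeros, it now suffices to show that it has a negative limit as $h\to0^-$.

The ratio $A^2/\Vol$ is invariant under scaling. Rescale to energy $-1$, so that $c$ becomes $|h|$ and $\om^2$ becomes $|h|\om^2$. The force function is an average of translates of $1/\rho$ by at most $|h|$ along the axis. It is bounded by $1/r$, and converges to $1/\rho$ pointwise and in $L^1$ on bounded subsets of the half-plane. Hence
\[
A\to2\int_0^1\sqrt{2/r-2}\,dr=\sqrt2\pi,\qquad\Vol\to4\pi\iint(1/\rho-1)_+\,dr\,dz=2\pi^2 ,
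\]
and $A^2/\Vol\to1$.

In the original units, equation \eqref{eq:hill} extends continuously to $h=0$, where $u_1=0$. The rotation number of the limit equation is at most $N<1$. Between two passages through $u=0$, this equation is equivalent to $\ddot\zeta=V_{zz}\zeta$ along the parabolic planar orbit, with $t\in\mathbb R$. Since $V_{zz}<0$, the solution with $\zeta(0)=1$, $\dot\zeta(0)=0$ is strictly concave while it is positive. So it has a zero on each side of $t=0$. By Sturm's separation theorem, every solution of the limit equation vanishes in every period. Its rotation number thus lies in $[\frac12,1)$, and $\operatorname{tr}(0)<2$ by (A3). Therefore $\Xi(h)\to\operatorname{tr}(0)-2<0$. \qed

\section{Appendix. The rotation number of Hill's equation}

Let $F$ be continuous with period $\Theta$. The rotation number of $y''+Fy=0$ is
\[
\rot(F)=\lim_{n\to\infty}\frac{\#\{\theta\in[0,n\Theta]:y(\theta)=0\}}{2n},
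\]
where $y$ is any nonzero real solution. We use the following standard facts of Sturm and Floquet theory \cite{Ea}.
\begin{enumerate}
\item[(A1)] If $F_1\le F_2$, then $\rot(F_1)\le\rot(F_2)$.
\item[(A2)] Let $\omega>0$ and $2\omega\notin\mathbb Z$. There is a unique $E$ with $\rot(F+E)=\omega$. It is the $\lceil2\omega\rceil$-th eigenvalue of $-\partial_\theta^2-F$ under the condition $y(\theta+\Theta)=e^{2\pi i\omega}y(\theta)$.
\item[(A3)] If the trace of the monodromy matrix lies in $[-2,2]$, it equals $2\cos(2\pi\,\rot(F))$. If it is at least $2$, then $\rot(F)$ is an integer.
\end{enumerate}

\end{document}
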